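\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[bookmarks=false,pdfborder={0 0 0.05}]{hyperref}

\def\defn#1{{\sf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Hurwitz orbits and the exchange condition]{Hurwitz orbits for Coxeter elements from the strong exchange condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wegener and Yahiatene proved that, in every Coxeter group of finite rank, the Hurwitz orbit of a reflection factorization of a Coxeter element is determined by the conjugacy classes of its factors. We derive this directly from the strong exchange condition. The proof uses no theory of reflection subgroups, and it yields the reduced case, due to Igusa and Schiffler, instead of assuming it.
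\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(W,S)$ be a Coxeter system and let $T$ be the set of its \defn{reflections}, the conjugates of the elements of $S$. A \defn{reflection factorization} of $w\in W$ is a tuple $(t_1,\ldots,t_m)\in T^m$ with product $t_1\cdots t_m=w$. It is \defn{reduced} if $m$ is as small as possible. The \defn{Hurwitz moves}
\begin{align*}
\sigma_i(\ldots,t_i,t_{i+1},\ldots)&=(\ldots,t_it_{i+1}t_i,\;t_i,\ldots),\\
\sigma_i^{-1}(\ldots,t_i,t_{i+1},\ldots)&=(\ldots,t_{i+1},\;t_{i+1}t_it_{i+1},\ldots)
\end{align*}
generate the \defn{Hurwitz action} of the braid group on such tuples. Each move preserves the product, and also the multiset formed by the conjugacy classes of the factors.

A \defn{Coxeter element} is a product in which every element of $S$ occurs exactly once. Its reduced reflection factorizations form a single Hurwitz orbit. For finite $W$ this goes back to Deligne's letter \cite{Del74} and to Bessis \cite[Proposition 1.6.1]{Bes03}. The general case is due to Igusa and Schiffler \cite[Theorem 1.4]{IS10}, and Baumeister, Dyer, Stump and Wegener \cite{BDSW14} gave a short proof of it. Factorizations of arbitrary length were classified by Lewis and Reiner for finite $W$, using a case-by-case analysis, and then by Wegener and Yahiatene in general.

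\begin{theorem}[{\cite[Theorem 1.1]{LR16}, \cite[Theorem 1.2]{WY20}}]\label{thm:main}
Let $c$ be a Coxeter element of a Coxeter system $(W,S)$ of finite rank. Two reflection factorizations of $c$ are related by Hurwitz moves if and only if every conjugacy class of $W$ contributes the same number of factors to both.
\end{theorem}

The proof in \cite{WY20}, the only one we know in this generality, treats a factorization as a path in $W$ and lowers the peaks of this path. It rests on three earlier results:
\begin{enumerate}
\item Dyer's theorems that a reflection subgroup is a Coxeter group and that each of its cosets carries a copy of its Bruhat graph \cite{Dye90,Dye91}, which allow a peak to be lowered by a case distinction in a dihedral group;
\item the value of the reflection length of $c$, taken from \cite[Lemma 2.1]{BDSW14};
\item the transitivity on reduced factorizations \cite[Theorem 1.3]{BDSW14}.
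\end{enumerate}
The later treatment of peaks in \cite[Section 3]{WY23} also relies on (1).

We prove Theorem \ref{thm:main} without any of the three. The point is that a peak whose two factors differ is lowered by \emph{one} Hurwitz move, as one sees by omitting two letters from a reduced word (Proposition \ref{prop:two}). A single induction then handles reduced and non-reduced factorizations together.

The outline of the argument comes from the papers above. Lowering peaks so as to decrease the sum of the lengths along a path is the method of \cite[Proposition 2.2]{BDSW14}, which builds on Dyer \cite{Dye01}, and it was carried over to non-reduced factorizations in \cite{WY20}. The deletion of letters from $c$ is used in the proof of \cite[Theorem 1.3]{BDSW14}. Splitting off pairs of equal factors and conjugating them is the idea of Lewis and Reiner. Omitting two letters is itself a standard computation. It is combined with a Hurwitz move in the proof of \cite[Lemma 5.2]{WY23}, to rearrange a path whose peaks have already been removed by means of (1). What appears to be new is that it removes the peaks as well.

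\section{The proof}\label{sec:proof}

Fix a Coxeter system $(W,S)$ of finite rank. Write $e$ for the identity and $\ell$ for the length function with respect to $S$. A hat marks an omitted letter. We need only the following textbook facts, in which $w\in W$ and $t\in T$.
\begin{enumerate}
\item[(A)] The lengths $\ell(wt)$ and $\ell(w)$ have opposite parity, so they differ \cite[Section 5.2]{Hum90}.
\item[(B)] (Strong exchange condition \cite[Theorem 5.8]{Hum90}.) Let $w=s_1\cdots s_p$ with all $s_i\in S$, not necessarily reduced. If $\ell(wt)<\ell(w)$, then for some $j$ we have
\[
wt=s_1\cdots\widehat{s_j}\cdots s_p,\qquad\text{equivalently}\qquad t=s_p\cdots s_{j+1}s_js_{j+1}\cdots s_p.
\]
\item[(C)] No proper subset of $S$ generates $W$ \cite[Theorem 5.5]{Hum90}. Hence a non-empty product of distinct elements of $S$ is never $e$.
\end{enumerate}

\begin{proposition}\label{prop:two}
Let $x\in W$, and let $a,b\in T$ be distinct reflections such that $xa$ and $xb$ are both shorter than $x$. Then $xab$ or $xba$ is shorter than $x$.
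\end{proposition}

\begin{proof}
Take a reduced word $x=s_1\cdots s_p$. By (B), the elements $xa$ and $xb$ arise by omitting letters $s_i$ and $s_j$ respectively, and $i\neq j$ because $a\neq b$. The statement is symmetric in $a$ and $b$, so assume $i<j$. The word for $xa$ then still ends in $s_j\cdots s_p$, and therefore
\[
xab=(s_1\cdots\widehat{s_i}\cdots s_j\cdots s_p)(s_p\cdots s_{j+1}s_js_{j+1}\cdots s_p)
=s_1\cdots\widehat{s_i}\cdots\widehat{s_j}\cdots s_p .
\]
Thus $\ell(xab)\leq p-2$.
\end{proof}

\begin{lemma}\label{lem:last}
Every Hurwitz orbit of reflection factorizations of $w\in W$ with $m\geq1$ factors contains a tuple $(t_1,\ldots,t_m)$ such that $\ell(wt_m)<\ell(w)$, or such that $t_i=t_{i+1}$ for some $i$.
\end{lemma}

\begin{proof}
Choose $(t_1,\ldots,t_m)$ in the orbit so that its partial products $w_j=t_1\cdots t_j$ have the least possible total length $\ell(w_1)+\cdots+\ell(w_m)$, and put $w_0=e$. Let $x=w_i$ be a longest element among $w_1,\ldots,w_m$. If $i=m$, then $wt_m=w_{m-1}$ is shorter than $w=x$ by (A), and we are done.

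Suppose that $i<m$, and put $a=t_i$ and $b=t_{i+1}$. By (A), both $xa=w_{i-1}$ and $xb=w_{i+1}$ are shorter than $x$. The moves $\sigma_i$ and $\sigma_i^{-1}$ change no partial product except $w_i$, which they replace by
\[
w_{i-1}\cdot aba=xba\qquad\text{and}\qquad w_{i-1}\cdot b=xab
\]
respectively. By minimality, neither of these is shorter than $x$. So $a=b$ by Proposition \ref{prop:two}.
\end{proof}

We write $\sim$ for the relation of lying in one Hurwitz orbit. It can be applied to any block of consecutive factors, leaving the others alone. For $r,t\in T$, the moves $\sigma_1^{-1}$ and $\sigma_2^{-1}$ give
\begin{equation}\label{eq:slide}
(t,r,r)\sim(r,rtr,r)\sim(r,r,t).
\end{equation}
Hence a \defn{pair} $r,r$ of equal adjacent factors can be slid to any position without changing any factor.

\begin{lemma}\label{lem:normal}
Let $c=s_1\cdots s_n$, where $n\geq0$ and $s_1,\ldots,s_n$ are distinct elements of $S$. For every reflection factorization $(t_1,\ldots,t_m)$ of $c$ there are $k\geq0$ and $r_1,\ldots,r_k\in T$ with
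\[
(t_1,\ldots,t_m)\sim(s_1,\ldots,s_n,\;r_1,r_1,\ldots,r_k,r_k).
\]
\end{lemma}

\begin{proof}
We use induction on $m$, for all such products $c$ at once. If $m=0$, then $n=0$ by (C), and the claim holds. For $m\geq1$ we may assume that $(t_1,\ldots,t_m)$ is as in Lemma \ref{lem:last}.

If $t_i=t_{i+1}$ for some $i$, slide this pair to the end and apply the induction hypothesis to the other $m-2$ factors, whose product is $c$.

Otherwise $\ell(ct_m)<\ell(c)$, so (B) gives an index $j$ with
\[
t_1\cdots t_{m-1}=ct_m=s_1\cdots\widehat{s_j}\cdots s_n
\qquad\text{and}\qquad
t_m=s_n\cdots s_{j+1}s_js_{j+1}\cdots s_n .
\]
The induction hypothesis for $(t_1,\ldots,t_{m-1})$, followed by \eqref{eq:slide}, yields
\begin{align*}
(t_1,\ldots,t_m)&\sim(s_1,\ldots,\widehat{s_j},\ldots,s_n,\;r_1,r_1,\ldots,r_k,r_k,\;t_m)\\
&\sim(s_1,\ldots,\widehat{s_j},\ldots,s_n,\;t_m,\;r_1,r_1,\ldots,r_k,r_k).
\end{align*}
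Finally $(s_1,\ldots,\widehat{s_j},\ldots,s_n,t_m)\sim(s_1,\ldots,s_n)$, because applying $\sigma_j^{-1},\ldots,\sigma_{n-1}^{-1}$ in this order to the second tuple produces the first.
\end{proof}

\begin{remark}
Lemma \ref{lem:normal} shows that $m\geq n$, and that $(t_1,\ldots,t_m)\sim(s_1,\ldots,s_n)$ when $m=n$. So we have reproved that $c$ has reflection length $n$, together with the transitivity theorems \cite[Theorem 1.4]{IS10} and \cite[Theorem 1.3]{BDSW14}.
\end{remark}

The last lemma is the argument of Lewis and Reiner from their proof of \cite[Theorem 1.1]{LR16}, in the form stated in \cite[Section 2]{WY20}.

\begin{lemma}\label{lem:conj}
If $t_1,\ldots,t_m,r\in T$ and $w\in\langle t_1,\ldots,t_m\rangle$, then
\[
(t_1,\ldots,t_m,r,r)\sim(t_1,\ldots,t_m,wrw^{-1},wrw^{-1}).
\]
\end{lemma}

\begin{proof}
It is enough to treat $w=t_i$ for arbitrary $r$, since we can then iterate. Slide the pair to the position just after $t_i$, use
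\[
(t_i,r,r)\sim(t_irt_i,\,t_i,\,r)\sim(t_irt_i,\,t_irt_i,\,t_i),
\]
and slide the new pair back to the end.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The condition is necessary, since Hurwitz moves preserve the multiset of conjugacy classes. For the converse, write $c=s_1\cdots s_n$ with $S=\{s_1,\ldots,s_n\}$ and $n=|S|$. By Lemma \ref{lem:normal}, two factorizations of $c$ with the same multiset of classes can be brought to the forms
\[
(s_1,\ldots,s_n,\;r_1,r_1,\ldots,r_k,r_k)
\qquad\text{and}\qquad
(s_1,\ldots,s_n,\;r_1',r_1',\ldots,r_k',r_k').
\]
Then $(r_1,\ldots,r_k)$ and $(r_1',\ldots,r_k')$ also have the same multiset of classes. After permuting the pairs by \eqref{eq:slide}, we may assume that $r_j'$ is conjugate to $r_j$ for every $j$. Since $s_1,\ldots,s_n$ generate $W$, Lemma \ref{lem:conj} and \eqref{eq:slide} allow us to replace the pair $r_j,r_j$ by $r_j',r_j'$ while keeping all other factors. Doing so for each $j$ turns the first tuple into the second.
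\end{proof}

\begin{corollary}
Suppose that $(W,S)$ has rank $n\geq1$ and that $T$ consists of $d$ conjugacy classes. For every $k\geq0$, the reflection factorizations of a Coxeter element with $n+2k$ factors form exactly $\binom{k+d-1}{k}$ Hurwitz orbits. In particular, there is just one orbit if all reflections are conjugate.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:normal} and Theorem \ref{thm:main}, the orbits correspond bijectively to the multisets formed by the classes of $k$ arbitrary reflections $r_1,\ldots,r_k$.
\end{proof}

\begin{thebibliography}{BDSW14}

\bibitem[BDSW14]{BDSW14}
B.~Baumeister, M.~Dyer, C.~Stump and P.~Wegener,
\emph{A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements},
Proc. Amer. Math. Soc. Ser. B \textbf{1} (2014), 149--154.

\bibitem[Bes03]{Bes03}
D.~Bessis, \emph{The dual braid monoid},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 647--683.

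\bibitem[Del74]{Del74}
P.~Deligne, letter to E.~Looijenga, 9 March 1974.

\bibitem[Dye90]{Dye90}
M.~Dyer, \emph{Reflection subgroups of Coxeter systems},
J. Algebra \textbf{135} (1990), 57--73.

\bibitem[Dye91]{Dye91}
M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system},
Compositio Math. \textbf{78} (1991), 185--191.

\bibitem[Dye01]{Dye01}
M.~Dyer, \emph{On minimal lengths of expressions of Coxeter group elements as products of reflections},
Proc. Amer. Math. Soc. \textbf{129} (2001), 2591--2595.

\bibitem[Hum90]{Hum90}
J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge Studies in Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem[IS10]{IS10}
K.~Igusa and R.~Schiffler, \emph{Exceptional sequences and clusters},
J. Algebra \textbf{323} (2010), 2183--2202.

\bibitem[LR16]{LR16}
J.~B.~Lewis and V.~Reiner, \emph{Circuits and Hurwitz action in finite root systems},
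New York J. Math. \textbf{22} (2016), 1457--1486.

\bibitem[WY20]{WY20}
P.~Wegener and S.~Yahiatene, \emph{A note on non-reduced reflection factorizations of Coxeter elements},
Algebr. Comb. \textbf{3} (2020), 465--469. Numbering as in arXiv:1901.05781.

\bibitem[WY23]{WY23}
P.~Wegener and S.~Yahiatene, \emph{Reflection factorizations and quasi-Coxeter elements},
J. Comb. Algebra \textbf{7} (2023), 127--157. Numbering as in arXiv:2110.14581.

\end{thebibliography}

\end{document}
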